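\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}

\title[Primes preserving dynamical irreducibility]{A power saving for primes preserving dynamical irreducibility of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $P_f(Q)$ count the primes $p\in[Q,2Q]$ modulo which all iterates of a polynomial $f$ are irreducible. For two special classes of polynomials, A.~Ostafe and I.~E.~Shparlinski (2024) saved a factor $\log\log\log Q$ over the trivial bound. In recent work with D.~T.~Tran they obtained a power saving when $0$ is pre-periodic or the $abc$-conjecture holds. We remove both assumptions and improve the exponent. We also obtain a power saving for almost all integer polynomials of each degree $d\ge2$. The new ingredients are a version of Runge's method and a zero estimate for orbits of $(f,\ldots,f)$. The power savings use the recently established zero-free half-plane for Dirichlet $L$-functions; without it we save a power of $\log Q$.
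\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Write $f^{(n)}$ for the $n$th iterate of a polynomial $f$, with $f^{(0)}=X$. If every iterate is irreducible, $f$ is called \emph{dynamically irreducible}, or stable. For $f\in\Q[X]$ of degree $d\ge2$, let $\cP_f$ consist of the primes $p$ for which the reduction of $f$ modulo $p$ is defined and dynamically irreducible over $\F_p$. Put
$$
P_f(Q)=\#\left(\cP_f\cap[Q,2Q]\right).
$$
A point is \emph{wandering} if its forward orbit is infinite, and \emph{pre-periodic} otherwise. The \emph{critical points} of $f$ are the roots of $f'$, and $f$ is \emph{postcritically infinite} if one of them is wandering.

Whether $\cP_f$ is finite is asked in~\cite[Question~19.12]{Survey}. It is not for $(X-2)^2+2$, see~\cite{MOS}, but for postcritically infinite polynomials the question is open, even for $X^2+1$, see~\cite[Conjecture~6.3]{Jon}. K\"onig~\cite{Kon} conjectures that for such polynomials $\cP_f$ has at least density zero. He proves this, without a rate of decay, for a class containing almost all polynomials of any odd degree.

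Quantitative results began with M\'erai, Ostafe and Shparlinski~\cite{MOS}. Ostafe and Shparlinski~\cite{OS} then proved that
\begin{equation}\label{eq:OS}
P_f(Q)\ll\frac{Q}{\log Q\,\log\log\log Q}
\end{equation}
for $f\in\Z[X]$ in either of the following classes:
\begin{itemize}
\item $f'=g^2(aX+b)$ with $g\in\Z[X]$, where $-b/a$ is wandering;
\item $f=f_dX^d+f_{d-1}X^{d-1}+f_0$, where $0$ is pre-periodic and the nonzero critical point is wandering.
\end{itemize}

Call $\vartheta\in[1/2,1)$ \emph{admissible} if no Dirichlet $L$-function has a zero with $\Re s>\vartheta$. The Generalised Riemann Hypothesis (GRH) says that $1/2$ is admissible, and by the main theorem of the recent preprint~\cite{OAI},
\begin{equation}\label{eq:78}
\vartheta=7/8\quad\text{is admissible.}
\end{equation}
Ostafe, Shparlinski and Tran~\cite{OST} consider $f\in\Z[X]$ whose wandering critical points of odd multiplicity all lie in the forward orbit of one of them. For admissible $\vartheta$ they replace $\log\log\log Q$ in~\eqref{eq:OS} by $(\log Q)^{\log2/(5\log d)}$. If moreover $0$ is pre-periodic, or if the $abc$-conjecture holds, they obtain
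\begin{equation}\label{eq:OST}
P_f(Q)\ll\frac{Q^{1-\kappa}}{\log Q},\qquad \kappa=\frac{(1-\vartheta)\log2}{\log(2d^3)}.
\end{equation}

Here we prove a stronger bound than~\eqref{eq:OST} with neither extra assumption. We then treat polynomials with several unrelated critical orbits, which is the typical situation for $d\ge3$.

\subsection{Main results}
We say that two critical points $\gamma,\gamma'$ \emph{collide} if $f^{(n)}(\gamma)=f^{(n)}(\gamma')$ for some $n$. This is an equivalence relation. A critical point is \emph{essential} if it is wandering and its equivalence class contains an odd number of roots of $f'$, counted with multiplicity. Two points lie in the same \emph{grand orbit} if their forward orbits meet.

\begin{theorem}\label{thm:one}
Let $f\in\Q[X]$ have degree $d\ge2$. Suppose that $f$ has an essential critical point, and that all such points lie in one grand orbit. Then for every admissible $\vartheta$,
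$$
P_f(Q)\ll\frac{Q^{1-\kappa}}{\log Q},\qquad \kappa=\frac{(1-\vartheta)\log2}{\log(2d^2)}.
$$
Independently of any zero-free half-plane, we also have
$$
P_f(Q)\ll\frac{Q}{(\log Q)^{1+\eta}},\qquad \eta=\frac{\log2}{2\log d}.
$$
\end{theorem}

Distinct points of one infinite forward orbit never collide. Hence Theorem~\ref{thm:one} applies to all the polynomials of~\cite{MOS,OS,OST} described above. In particular, \eqref{eq:78} gives the following.

\begin{cor}\label{cor:quad}
For every quadratic $f\in\Q[X]$ with a wandering critical point, $P_f(Q)\ll Q^{23/24}/\log Q$. Under the GRH, $P_f(Q)\ll Q^{5/6}/\log Q$.
\end{cor}

For comparison, \cite[Corollary~1.6]{OST} gives $Q^{7/8}/\log Q$ under both the GRH and the $abc$-conjecture.

A point $\xi\in\Qb$ \emph{escapes} for an absolute value on $\Qb$, Archimedean or $p$-adic, if $|f^{(n)}(\xi)|\to\infty$. Every wandering point escapes for some absolute value.

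\begin{theorem}\label{thm:many}
For each $d\ge2$ there is $\lambda\ge2$, depending only on $d$, with the following property. Suppose that $f\in\Q[X]$ of degree $d$ has an essential critical point, and that all such points escape for one and the same absolute value. Then both bounds of Theorem~\ref{thm:one} hold with
$$
\kappa=\frac{(1-\vartheta)\log2}{\log(2d^\lambda)}\qquad\text{and}\qquad\eta=\frac{\log2}{\lambda\log d}.
$$
\end{theorem}

\begin{cor}\label{cor:generic}
For each $d\ge2$ there is $\delta>0$, depending only on $d$, such that $P_f(Q)\ll Q^{1-\delta}$, with an implied constant depending on $f$, holds for
\begin{itemize}
\item[(i)] every $f\in\Q[X]$ of degree $d$ whose critical points all escape in $\mathbb C$, if $d$ is even;
\item[(ii)] all but $o(B^{d+1})$ of the polynomials $f\in\Z[X]$ of degree $d$ with coefficients in $[-B,B]$, as $B\to\infty$.
\end{itemize}
\end{cor}

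As in~\cite{MOS,OS,OST}, we start from the quadratic characters of the resultants $\Res(f^{(n)},f')$. As in~\cite{OST}, we use all their subset products. The problem is then to find many resultants that are multiplicatively independent modulo squares. For a general base point, the height bounds for hyperelliptic equations used in these works give about $\log t$ such resultants among the first $t$. We show in Proposition~\ref{prop:rank} that a positive proportion are independent.

We use Runge's method~\cite{Run}, in the form with an auxiliary function at a single place that goes back to Sprind\v{z}uk and Bombieri~\cite{Bom}. With several critical orbits it only places an orbit point on a hypersurface of small degree and height. A zero estimate, Proposition~\ref{prop:zero}, excludes this. Its proof uses B\"ottcher coordinates, which Nguyen~\cite{Ngu2} has also applied to relations between orbits, and the theorem of Medvedev and Scanlon~\cite{MS}.

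We do not settle the finiteness question, nor K\"onig's conjecture in full. An essential critical point is necessary for our method, see Remark~\ref{rem:limits}. We have not been able to remove the requirement of a common absolute value from Theorem~\ref{thm:many}.

\section{Preliminaries}

\subsection{Notation and heights}\label{sec:not}
The constants implied by $O$ and $\ll$ may depend on $f$ and on other data fixed in the context, such as a number field $\K$. We write $n_\K=[\K:\Q]$ and denote the leading coefficient of $f$ by $f_d$. All absolute values extend one of the standard absolute values of $\Q$. The map $(f,\ldots,f)$ on an affine space is denoted by $F$.

Let $h$ be the absolute logarithmic Weil height. For $\xi\in\Qb$ we have
\begin{equation}\label{eq:canon}
h(f^{(n)}(\xi))=d^n\widehat h(\xi)+O(1),
\end{equation}
where $\widehat h(\xi)>0$ exactly when $\xi$ is wandering~\cite[Section~3.4]{Sil}. For any absolute value, $\log|f(y)|=d\log|y|+O(1)$ when $|y|$ is large. So either the orbit of $\xi$ is bounded, or $\log|f^{(n)}(\xi)|\gg d^n$ for large $n$. The orbit is integral at almost all places of $\Q(\xi)$, so by~\eqref{eq:canon} a wandering point escapes at some place.

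The \emph{size} of a nonzero $\Psi\in\K[X_1,\ldots,X_k]$ is
$$
s(\Psi)=1+\deg\Psi+h(\Psi),
$$
where $h(\Psi)$ is the projective height of the vector of coefficients. We use the following standard estimates, see~\cite[Chapter~1]{BG}.
\begin{itemize}
\item A factor of $\Psi$ has size $O(s(\Psi))$.
\item Replacing each variable by an iterate $f^{(i)}$, $i\le j$, of a variable gives zero or a polynomial of size $O(d^js(\Psi))$.
\item The resultant of $\Psi$ and $\Psi'$ in one variable is zero or has size $O(s(\Psi)s(\Psi'))$.
\item If $k=1$, every root of $\Psi$ has height at most $s(\Psi)$.
\end{itemize}

\subsection{Primes with prescribed Legendre symbols}

\begin{lemma}\label{lem:primes}
Let $a_1,\ldots,a_t$ be nonzero integers generating a subgroup of order $2^r$ in $\Q^*/\Q^{*2}$, and put $q=4|a_1\cdots a_t|$. For $Q\ge3$, let $N$ be the number of primes $p\in[Q,2Q]$ with $\left(\frac{a_i}{p}\right)=1$ for all $i$. Then, with absolute implied constants:
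\begin{itemize}
\item[(i)] $N\log Q\ll 2^{-r}Q+Q^\vartheta\log q$ for every admissible $\vartheta$;
\item[(ii)] $N\log Q\ll2^{-r}Q$ if $q\le Q^{1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}
The subgroup corresponds to a group of $2^r$ real primitive characters $\chi$, with conductors dividing $q$. The sum $\sum_\chi\chi(n)$ is nonnegative at each prime power $n$, and equals $2^r$ at each prime counted by $N$. Fix a smooth function $W\ge0$, supported in $[1/2,3]$ and equal to $1$ on $[1,2]$. Then
$$
2^rN\log Q\le\sum_\chi\sum_n\Lambda(n)\chi(n)W(n/Q).
$$
The trivial character contributes $O(Q)$. For any other $\chi$, the explicit formula~\cite[Chapter~5]{IK} expresses the inner sum as
$$
-\sum_\rho\widetilde W(\rho)Q^\rho+O(\log q),
$$
where $\rho$ runs over the nontrivial zeros of $L(s,\chi)$. The Mellin transform $\widetilde W$ decays rapidly, and there are $O(\log(q(|T|+2)))$ zeros with $|\Im\rho-T|\le1$. So this is $O(Q^\vartheta\log q)$, which gives~(i).

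The primes counted by $N$ lie in $2^{-r}\varphi(q)$ reduced classes modulo $q$. Hence~(ii) follows from the Brun--Titchmarsh inequality.
\end{proof}

\subsection{Commuting polynomials}
Let $\cC$ be the set of nonconstant polynomials in $\Qb[X]$ that commute with some $f^{(m)}$, $m\ge1$. It is closed under composition and contains the inverses of its linear elements.

A postcritically infinite polynomial is not conjugate to $X^d$ or to plus or minus a Chebyshev polynomial. Thus the following results of Medvedev and Scanlon~\cite{MS} and of Ritt apply. We take them from~\cite[Theorem~2.2 and Proposition~2.3]{Ngu}.

\begin{lemma}\label{lem:MS}
Let $f$ be postcritically infinite.
\begin{itemize}
\item[(i)] An irreducible hypersurface of $\Qb^k$ that is periodic under $F$ has an equation $X_i=\zeta$ with $\zeta$ periodic, or $X_j=g(X_i)$ with $i\ne j$ and $g\in\cC$.
\item[(ii)] Each $g\in\cC$ of degree at least $2$ has a common iterate with $f$.
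\item[(iii)] There is $\tilde f\in\cC$ such that every element of $\cC$ has the form $L\circ\tilde f^{(a)}$, with $a\ge0$ and $L\in\cC$ linear.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:coprime}
If $f$ is postcritically infinite and dynamically irreducible over $\Q$, then the elements of $\cC$ are squarefree and pairwise coprime.
\end{lemma}

\begin{proof}
Every iterate of $f$ is squarefree, and $f^{(n)}(0)\ne0$ for $n\ge1$. If $g\in\cC$ is not linear, then $f^{(n)}=g\circ g^{(a)}$ for some $n$ and $a$, so $g$ is squarefree.

Suppose that distinct $g_1,g_2\in\cC$ with $\deg g_1\ge\deg g_2$ share a root. By Lemma~\ref{lem:MS}(iii), $g_1=g\circ g_2$ for some $g\in\cC$ with $g\ne X$, and then $g(0)=0$. If $\deg g\ge2$, then $0$ is periodic for $f$ by Lemma~\ref{lem:MS}(ii). Otherwise $g=aX$ with $a\ne1$, and $f^{(m)}(aX)=af^{(m)}(X)$ gives $f^{(m)}(0)=0$. Both are impossible.
\end{proof}

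\subsection{Square values near infinity}
Call a set $\cA\subset\Qb$ \emph{bounded} if all conjugates of its elements lie in a fixed disc and, for some integer $\Delta\ge1$, the set $\Delta\cA$ consists of algebraic integers. For $x=(x_1,\ldots,x_k)$ write $h(x)=\sum_ih(x_i)$.

\begin{lemma}\label{lem:Runge}
Fix a number field $\K$, an absolute value $|\cdot|_v$ on $\K$, a bounded set $\cA$, an integer $k\ge1$ and $c>0$. There are constants $R$ and $h_0$ with the following property.

Let $H_0,\ldots,H_w\in\K[X_1,\ldots,X_k]$ be products of factors $X_i-\alpha$ with $\alpha\in\cA$, and let $D=\sum_j\deg H_j$. Suppose that $H_I=\prod_{j\in I}H_j$ is not a square for any nonempty $I\subseteq\{0,\ldots,w\}$. Let $x\in\K^k$ satisfy
$$
h(x)\ge h_0,\qquad\log|x_i|_v\ge c\,h(x)\quad(1\le i\le k).
$$
If $H_I(x)$ is a square in $\K$ for at least $2^R$ sets $I$, then $x$ is a zero of a nonzero polynomial over $\K$ of size $O(D)$.

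All constants depend only on the fixed data.
\end{lemma}

\begin{proof}
Put $L=\lceil3n_\K/c\rceil$, let $M$ be the least power of $2$ with $M\ge2n_\K L^k$, and define $R$ by $2^R=2^kM$. If $h_0$ is large, then no $H_j(x)$ vanishes. So the sets $I$ in question form a group under symmetric difference. It has a subgroup $\cV$ of order $M$ such that each $H_I$, $I\in\cV$, has even degree in every variable.

Introduce variables $T_i=1/X_i$ and put
$$
G_I=\prod(1-\alpha T_i)^{1/2}\in\K[[T_1,\ldots,T_k]],
$$
the product being over the linear factors $X_i-\alpha$ of $H_I$. For $I\in\cV$, the polynomial $G_I^2$ equals $H_I$ times the square of a monomial in the $T_i$.

Call a series \emph{controlled} if, for every coefficient $a$ of a monomial of total degree $\nu$, the number $(4\Delta)^\nu a$ is an algebraic integer with all conjugates of modulus at most $\exp(O(D+\nu))$. Sums and products of boundedly many controlled series are controlled. Each $G_I$ is controlled: indeed $(1-4u)^{1/2}\in\Z[[u]]$, and each conjugate of $G_I$ is majorised by $(1-C(T_1+\cdots+T_k))^{-D}$ for a constant $C$.

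We look for polynomials $A_I\in\Z[T_1,\ldots,T_k]$, of degree less than $D$ in each variable, such that
$$
\Phi=\sum_{I\in\cV}A_IG_I
$$
has no terms of total degree less than $LD$. There are $MD^k$ unknowns. After expansion in an integral basis of $\K$, there are at most $n_\K(LD)^k\le MD^k/2$ linear equations, with integer coefficients of modulus at most $\exp(O(D))$. Siegel's lemma gives a nontrivial solution bounded by $\exp(O(D))$. In particular, $\Phi$ is controlled.

Let $\tau=(1/x_1,\ldots,1/x_k)$. If $h_0$ is large, then all these series converge $v$-adically at $\tau$, and
$$
\log|\Phi(\tau)|_v\le-cLD\,h(x)+O(D)\le-3n_\K D\,h(x)+O(D).
$$
For $I\in\cV$, the number $G_I(\tau)^2$ is a square in $\K$. Hence $G_I(\tau)\in\K$, and so $\Phi(\tau)\in\K$. Estimating $A_I(\tau)$ and the polynomial values $G_I(\tau)^2$ trivially at each place, we obtain
$$
h(\Phi(\tau))\le2D\,h(x)+O(D).
$$
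Every nonzero $y\in\K$ satisfies $\log|y|_v\ge-n_\K h(y)$. Therefore $\Phi(\tau)=0$ once $h_0$ is large enough.

By Kummer theory, the $G_I$, $I\in\cV$, form a basis of a Galois extension of $\K(T_1,\ldots,T_k)$. Its automorphisms are $G_I\mapsto\chi(I)G_I$, where $\chi$ runs over the characters of $\cV$. Thus $\Phi\ne0$, and its norm
$$
\Theta=\prod_\chi\sum_{I\in\cV}\chi(I)A_IG_I
$$
is a nonzero polynomial of degree $O(D)$. Since $\Theta$ is controlled, it has size $O(D)$. Since $\Phi(\tau)=0$, we have $\Theta(\tau)=0$. The required polynomial is $(X_1\cdots X_k)^{\deg\Theta}\Theta(1/X_1,\ldots,1/X_k)$.
\end{proof}

\section{Square products along critical orbits}

\subsection{Products over critical points}
For $n\ge2$ put
$$
u_n=\prod_{f'(\gamma)=0}f^{(n)}(\gamma)\in\Q,
$$
where the roots are taken with multiplicity. Up to a power of $df_d$, this is $\Res(f^{(n)},f')$. By~\eqref{eq:canon} we have $h(u_n)\ll d^n$. If $f$ is dynamically irreducible over $\Q$, its iterates are squarefree, so $u_n\ne0$. In that case we let $r(t)$ be the dimension over $\F_2$ of the subgroup of $\Q^*/\Q^{*2}$ generated by $u_2,\ldots,u_t$.

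The next lemma is a form of~\cite[Corollary~3.3]{GNOS}.

\begin{lemma}\label{lem:Stick}
Let $p\in\cP_f$ be such that $2df_d$ is a $p$-adic unit. Then the $u_n$, $n\ge2$, are $p$-adic units and all have the same Legendre symbol modulo $p$.
\end{lemma}

\begin{proof}
We work modulo $p$. Let $\alpha$ be a root of $f^{(n-1)}$. Then $f-\alpha$ is irreducible over $\F_p(\alpha)$, so by Stickelberger's theorem its discriminant has quadratic character $(-1)^{d-1}$. This discriminant is $b\prod_\gamma(f(\gamma)-\alpha)$ with $b=(-1)^{d(d-1)/2}d^df_d^{d-1}$. Its norm to $\F_p$, which has the same quadratic character, is $f_d(b/f_d)^{d^{n-1}}u_n$. Finally, the parity of $d^{n-1}$ is the same for all $n\ge2$.
\end{proof}

\subsection{Curves whose images have small size}
The following lemma is the main step in our zero estimate.

\begin{lemma}\label{lem:curve}
Let $f\in\K[X]$ be monic and postcritically infinite. Let $D$ be sufficiently large and $J\ge20d\log D$. Suppose that nonzero polynomials $P_0,\ldots,P_J\in\K[X,Y]$ of size at most $D$ and a nonconstant algebraic function $y$ of $X$ satisfy
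$$
P_j\bigl(f^{(j)}(X),f^{(j)}(y)\bigr)=0,\qquad0\le j\le J.
$$
Then $\Res_Y(P_j,P_{j'})=0$ for some $j<j'$.
\end{lemma}

\begin{proof}
The field $\Qb(X,y)$ has degree at most $D$ over $\Qb(X)$. Choose a pole of $y$ in this field, and let $\ord$ be the corresponding normalised valuation.

\smallskip
\emph{Step 1: $X$ also has a pole there.} Suppose instead that $X$ takes a finite value $a$, so that $\ord(X-a)\le D$. The local degree of $f^{(J)}$ at $a$ is at most $d(d-1)^J$. Indeed, a point of local degree $d$ for $f$ would be the only critical point, hence wandering, and so an orbit visits it at most once.

Let $A(X)$ be the leading coefficient of $P_J$ with respect to $Y$. Since $\ord f^{(J)}(y)\le-d^J$, the equation with $j=J$ gives
$$
d^J\le\ord A(f^{(J)}(X))\le D^2d(d-1)^J.
$$
This is impossible, because $(d/(d-1))^J\ge e^{J/d}\ge D^{20}$.

\smallskip
\emph{Step 2: expansion in the B\"ottcher coordinate.} There is a formal series $\phi=X+O(1)\in\K((1/X))$ with $\phi\circ f=\phi^d$. Let $\psi$ be its compositional inverse, and put $X=\psi(z)$. We work with Puiseux series over $\Qb$ in descending powers of $z$, and write $\deg$ for the largest exponent. Every root of $P_j(\psi(z),Y)$ has degree at most $D$ and lies in $\Qb((z^{-1/e}))$ for some $e\le D$.

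By Step~1, we may view $y$ as such a series of positive degree $\rho\le D$. Write
$$
\phi(y)=\mu z^\rho(1+U(z)),\qquad\mu\in\Qb^*,\quad\deg U<0.
$$
We have $f^{(j)}(X)=\psi(z^{d^j})$ and $f^{(j)}(y)=\psi(\phi(y)^{d^j})$. Dividing all exponents of $z$ by $d^j$, we see that
$$
y_j=\psi\left(\mu^{d^j}z^\rho\bigl(1+U(z^{1/d^j})\bigr)^{d^j}\right)
$$
is a root of $P_j(\psi(z),Y)$.

In particular, $\phi(y_J)\in\Qb((z^{-1/e}))$ for some $e\le D$. Comparing its first two terms gives $\deg U\le-d^J/D$ (with $\deg 0=-\infty$). Consequently
\begin{equation}\label{eq:contact}
\deg\bigl(y_j-\psi(\mu^{d^j}z^\rho)\bigr)\le D-d^{J-j}/D,\qquad0\le j\le J.
\end{equation}

\smallskip
\emph{Step 3: $\mu$ is a root of unity.} Consider the terms of top degree in $P_j(\psi(z),y_j)=0$. They show that $\mu^{d^j}$ is a root of a nonzero polynomial of degree at most $D$ whose nonzero coefficients are among those of $P_j$. Taking $j=0$ and $j=J$, we get
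$$
[\K(\mu):\K]\le D,\qquad h(\mu)\le2Dd^{-J}\le2D^{-19}.
$$
By Dobrowolski's theorem~\cite{Dob}, a nonzero algebraic number of degree $N$ that is not a root of unity has height $\gg N^{-2}$. So $\mu$ is a root of unity, and its order is $O(D^2)$.

\smallskip
\emph{Step 4: two of the curves share a branch.} For $j=\lceil3\log D\rceil$, the order $N$ of $\mu^{d^j}$ is coprime to $d$. The Galois group of $\K(\mu^{d^j})/\K$ has index at most $n_\K$ in $(\Z/N\Z)^*$. Hence there are $1\le\ell\le n_\K$ and $\sigma\in\operatorname{Gal}(\Qb/\K)$ with $\sigma(\mu^{d^j})=\mu^{d^{j+\ell}}$.

Let $\sigma$ act on the coefficients of series. Then $\sigma y_j$ is still a root of $P_j(\psi(z),Y)$. As $J-j-\ell\ge30\log D$, we see from~\eqref{eq:contact} that
$$
\deg(\sigma y_j-y_{j+\ell})\le D-D^{19}.
$$
Express $\Res_Y(P_j,P_{j+\ell})$, evaluated at $X=\psi(z)$, through the leading coefficients and the differences of roots. Its degree is then at most $2D^2+D^3+D-D^{19}<0$. Being a polynomial in $\psi(z)$, it must vanish.
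\end{proof}

\subsection{A zero estimate for orbits}
Let $f$ be postcritically infinite, and let $\K$ contain a $(d-1)$th root of $f_d$. We call wandering points $\xi_1,\ldots,\xi_k\in\K$ \emph{independent} if
$$
f^{(a)}(\xi_j)\ne g(\xi_i)\qquad\text{for all }i\ne j,\ a\ge0,\ g\in\cC.
$$
Write $x(n)=(f^{(n)}(\xi_1),\ldots,f^{(n)}(\xi_k))$. For $i\le k$, let $\omega_i(n)$ be the least size of a nonzero polynomial in $\K[X_1,\ldots,X_i]$ that vanishes at $x(n)$. By Section~\ref{sec:not},
\begin{equation}\label{eq:omega}
\omega_1(n)\gg d^n,\qquad\omega_i(n)\ll d^n,\qquad\omega_i(n)\ll d^j\omega_i(n+j).
\end{equation}

\begin{prop}\label{prop:zero}
Let $\xi_1,\ldots,\xi_k$ be independent. There is $\varepsilon_k\in(0,1]$, depending only on $d$ and $k$, with $\varepsilon_1=1$, such that for every large integer $t$ there is $n\le t$ with $\omega_k(n)\gg d^{\varepsilon_kt}$.
\end{prop}

\begin{proof}
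Conjugating $f$ by a scaling changes sizes by bounded factors, so we may assume that $f$ is monic. The case $k=1$ is contained in~\eqref{eq:omega}. For $k\ge2$ we use induction, and put
$$
\varepsilon_k=\frac{\varepsilon_{k-1}}{200dk\log d},\quad S=d^{\varepsilon_kt},\quad D=S^{2k},\quad J=\lceil20d\log D\rceil.
$$
For large $t$ we have $J\le t/2$ and $S^2d^J\le d^{\varepsilon_{k-1}t/4}$. By induction there is $n\le t/2$ with $\omega_{k-1}(n)\gg d^{\varepsilon_{k-1}t/2}$. Thus
\begin{equation}\label{eq:small}
S^2d^J=o(\omega_{k-1}(n))\qquad(t\to\infty).
\end{equation}
It suffices to derive a contradiction from the assumption that $\omega_k(n+j)<S$ for all $0\le j\le J$.

Under this assumption, $x(n+j)$ lies on the hypersurface $W_j$ defined by a polynomial $\Psi_j$ that is irreducible over $\K$ and has size $O(S)$. By~\eqref{eq:omega} and~\eqref{eq:small}, each $\Psi_j$ involves $X_k$. Also $\Psi_0\notin\K[X_k]$, since otherwise~\eqref{eq:canon} would give $d^n\ll S$, whereas $\omega_{k-1}(n)\ll d^n$.

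The resultant of $\Psi_0$ and $\Psi_j\circ F^{(j)}$ with respect to $X_k$ vanishes at $x(n)$. It is zero or has size $O(S^2d^J)$, so by~\eqref{eq:small} it is zero. Hence
\begin{equation}\label{eq:divides}
\Psi_0\mid\Psi_j\circ F^{(j)}.
\end{equation}
As $F$ is finite and defined over $\K$, it follows that $W_j=F^{(j)}(W_0)$.

We now pass to plane curves. Let $M$ be the least integer with $d^M>2\max_j(\deg\Psi_j)^2$, so that $d^M\ll S^2$. For a polynomial $\Psi$ put
$$
\Psi^*=\Psi\bigl(X,f^{(M)}(X),\ldots,f^{((k-2)M)}(X),Y\bigr).
$$
The map $\Psi\mapsto\Psi^*$ is injective on polynomials of degree less than $d^M$, because distinct monomials in $X_1,\ldots,X_{k-1}$ are sent to polynomials of distinct degrees. Thus $P_j=\Psi_j^*$ has the same degree in $Y$ as $\Psi_j$ has in $X_k$. Its size is $O(S^{2k-3})$, and so is at most $D$.

Suppose that all roots of $P_0$, as a polynomial in $Y$, are constant. Then its coefficients are proportional, and by injectivity so are those of $\Psi_0$ as a polynomial in $X_k$. Irreducibility then gives $\Psi_0\in\K[X_k]$, which we have excluded.

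So $P_0$ has a nonconstant root $y$, and $P_j(f^{(j)}(X),f^{(j)}(y))=0$ by~\eqref{eq:divides}. Lemma~\ref{lem:curve} provides $j<j'$ with
$$
\bigl(\Res_{X_k}(\Psi_j,\Psi_{j'})\bigr)^*=\Res_Y(P_j,P_{j'})=0.
$$
By injectivity again, $\Res_{X_k}(\Psi_j,\Psi_{j'})=0$. Therefore
$$
W_j=W_{j'}=F^{(j'-j)}(W_j).
$$
So $F^{(j'-j)}$ permutes the components of $W_j$ over $\Qb$, and $x(n+j)$ lies on a periodic hypersurface. By Lemma~\ref{lem:MS}(i), this contradicts the independence of $\xi_1,\ldots,\xi_k$.
\end{proof}

\subsection{Linear growth of the rank}

\begin{prop}\label{prop:rank}
Let $f$ be dynamically irreducible over $\Q$ and satisfy the hypotheses of Theorem~\ref{thm:many}. Then
$$
r(t)\ge t/\lambda-O(1),
$$
where $\lambda\ge2$ depends only on $d$. If the essential critical points lie in one grand orbit, one can take $\lambda=2$.
\end{prop}

\begin{proof}
Let $\Gamma$ contain one point from each class of colliding essential critical points. Let $\{\xi_1,\ldots,\xi_k\}$ be a maximal independent subset of $\Gamma$. Then $1\le k\le d-1$, and $k=1$ in the case of one grand orbit.

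By Lemma~\ref{lem:MS}(ii), for every $g\in\cC$ there is $\hat g\in\cC$ such that $\hat g\circ g$ is an iterate of $f$. So a relation $f^{(a)}(\xi_i)=g(\gamma)$ can be rewritten with the roles of $\xi_i$ and $\gamma$ exchanged. By maximality there is therefore $n_0\ge2$ with
$$
f^{(n_0)}(\gamma)=g_\gamma(\xi_{i(\gamma)}),\qquad\gamma\in\Gamma,
$$
for suitable $g_\gamma\in\cC$ and indices $i(\gamma)$. We take $n_0$ so large that colliding critical points have the same image under $f^{(n_0)}$. Choose $m\ge1$ such that every $g_\gamma$ commutes with $f^{(m)}$.

Let $\K$ be a number field containing the critical points, the coefficients of the $g_\gamma$, and a $(d-1)$th root of $f_d$. We also require it to contain square roots of $f_d$, of the leading coefficients of the $g_\gamma$, and of the finitely many points in the orbits of pre-periodic critical points.

For $j\ge0$, let $H_j$ be the polynomial
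$$
\prod_{\gamma\in\Gamma}(f^{(j)}\circ g_\gamma)(X_{i(\gamma)})
$$
divided by its leading coefficient. A wandering class that is not essential contributes a square to $u_n$ for $n\ge n_0$. By the choice of $\K$, it follows that
\begin{equation}\label{eq:uH}
u_{n_0+n+j}\in H_j(x(n))\,\K^{*2}\qquad\text{whenever }m\mid n.
\end{equation}

We check the hypotheses of Lemma~\ref{lem:Runge}. Let $\gamma,\gamma'\in\Gamma$ be distinct, with $i(\gamma)=i(\gamma')$. As they do not collide, $f^{(j)}\circ g_\gamma$ and $f^{(j)}\circ g_{\gamma'}$ differ at $\xi_{i(\gamma)}$. Hence $H_j$ is squarefree by Lemma~\ref{lem:coprime}. Its degree $d^j\deg H_0$ exceeds the sum of the degrees of $H_0,\ldots,H_{j-1}$. So no nonempty product of distinct $H_j$ is a square.

For each absolute value there is a radius, equal to $1$ above almost all primes, beyond which $|f(y)|\ge|y|$. Thus the roots of all the $f^{(j)}$ form a bounded set, and so do their preimages under the $g_\gamma$.

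Finally, all the $\xi_i$ escape for the same absolute value $|\cdot|_v$. So for large $n$ we have $h(x(n))\ge h_0$ and
$$
\log|f^{(n)}(\xi_i)|_v\gg d^n\gg h(x(n)),\qquad1\le i\le k.
$$

Now let $t$ be large, and put $\varepsilon=\varepsilon_k$ and $t_0=\lfloor t/(1+\varepsilon)\rfloor$. Proposition~\ref{prop:zero} and~\eqref{eq:omega} give a multiple $n\le t_0+m$ of $m$ with $\omega_k(n)\gg d^{\varepsilon t_0}$. Note that $n\to\infty$ with $t$, by~\eqref{eq:omega}. Put $w=\lfloor\varepsilon t_0\rfloor-C$, where $C\ge n_0+m$ is a large constant.

Suppose that at least $2^R$ subset products of $u_{n_0+n},\ldots,u_{n_0+n+w}$ are squares in $\Q$. Then~\eqref{eq:uH} and Lemma~\ref{lem:Runge} give
$$
\omega_k(n)\ll d^w\le d^{-C}d^{\varepsilon t_0},
$$
which is false if $C$ is large enough. So these numbers span a subspace of $\Q^*/\Q^{*2}$ of dimension at least $w+1-R$. As $n_0+n+w\le t$, we obtain
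$$
r(t)\ge\frac{\varepsilon}{1+\varepsilon}\,t-O(1).
$$
The result follows with $\lambda=1+1/\varepsilon_{d-1}$, and with $\lambda=2$ when $k=1$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorems~\ref{thm:one} and~\ref{thm:many}}
If some iterate of $f$ is reducible over $\Q$, then $\cP_f$ is finite. We may therefore assume that $f$ is dynamically irreducible over $\Q$. Wandering points in one grand orbit escape for a common absolute value. So Proposition~\ref{prop:rank} applies in both theorems, with $\lambda=2$ in Theorem~\ref{thm:one}.

For $3\le i\le t$, let $a_i$ be the product of the numerator and the denominator of $u_2u_i$. These integers span a subspace of $\Q^*/\Q^{*2}$ of dimension at least $r(t)-1$. The number $q=4\prod_i|a_i|$ satisfies $\log q\ll d^t$. By Lemma~\ref{lem:Stick}, every large $p\in\cP_f$ has $\left(\frac{a_i}{p}\right)=1$ for all $i$.

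Lemma~\ref{lem:primes}(i) now gives
$$
P_f(Q)\log Q\ll2^{-t/\lambda}Q+d^tQ^\vartheta.
$$
The choice
$$
t=\left\lfloor\frac{\lambda(1-\vartheta)\log Q}{\log(2d^\lambda)}\right\rfloor
$$
makes both terms $O(Q^{1-\kappa})$, which proves the first bound.

For the second bound take $t=\lfloor\log\log Q/\log d\rfloor-C$, with a constant $C$ so large that $q\le Q^{1/2}$. Lemma~\ref{lem:primes}(ii) gives
$$
P_f(Q)\log Q\ll2^{-t/\lambda}Q\ll Q(\log Q)^{-\eta}.
$$
This completes the proof. Corollary~\ref{cor:quad} is the case $d=2$ with $\vartheta=7/8$ and $\vartheta=1/2$.\qed

\subsection{Proof of Corollary~\ref{cor:generic}}
By~\eqref{eq:78}, it is enough to verify the hypotheses of Theorem~\ref{thm:many}. In case~(i) all critical points are wandering and $\deg f'$ is odd, so some class is essential.

For~(ii), we first show that almost all $f$ have every critical point escaping in $\mathbb C$. Given $\varepsilon>0$, consider the real polynomials $g$ of degree $d$ with coefficients in $[-1,1]$ whose leading coefficient and discriminant have modulus at least $\varepsilon$. They form a compact Jordan measurable set, whose volume tends to $2^{d+1}$ as $\varepsilon\to0$.

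By compactness there are $c,C>0$ such that, for all these $g$, every critical value has modulus at least $c$ and $|g(y)|\ge|y|$ for $|y|\ge C$. If $B\ge\max\{2,C/c\}$, then every critical point of $f=Bg$ escapes. Counting lattice points and letting $\varepsilon\to0$ proves the claim. With~(i), this settles even $d$.

For odd $d$, it remains to find an essential critical point. Almost all $f=\sum f_iX^i$ admit a prime $p>d$ with $p\mid f_d$ and $p\nmid f_{d-1}$, since the product $\prod_{p>d}(1-(p-1)/p^2)$ diverges to $0$. Put $\rho=|f_d|_p^{-1}>1$. The Newton polygon of $f'$ shows that one simple critical point $\gamma$ has $|\gamma|_p=\rho$, and that all the others are $p$-integral. From
$$
f(\gamma)=f(\gamma)-\gamma f'(\gamma)/d=\sum_{i<d}(1-i/d)f_i\gamma^i
$$
we get $|f(\gamma)|_p=\rho^{d-1}>\rho$. Moreover, $|f(y)|_p=|y|_p^d/\rho$ for $|y|_p>\rho$. So $\gamma$ escapes $p$-adically, while the other critical orbits remain integral. Thus $\gamma$ collides with no other critical point and is essential.\qed

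\begin{remark}\label{rem:limits}
Suppose that $f$ has no essential critical point. Then the $u_n$ fall into finitely many square classes of a fixed number field, and hence of $\Q$. So $r(t)$ is bounded, and these characters give no decay at all.

In the other direction, for the class studied in~\cite{OST} one has $r(t)\ge t-O(1)$ if $0$ is pre-periodic or the $abc$-conjecture holds, by~\cite[Lemmas~3.7 and~3.10]{OST}. In these cases the proof above works with $\lambda=1$, and gives $\kappa=(1-\vartheta)\log2/\log(2d)$.
\end{remark}

\end{document}
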